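\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqb}{\overline{\mathbb{F}}_q}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\title{A linear gap for Sidon spaces in extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

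\begin{document}
\maketitle

\begin{abstract}
Apart from trivial cases, a Sidon space of $\fqn$ has dimension at most $n/2$. A conjecture on cyclic subspace codes, going back to Trautmann, Manganiello, Braun and Rosenthal, predicts that every dimension up to $n/2$ occurs, and Roth, Raviv and Tamo proved this for even $n$ and $q\geq 3$. We show that in prime degree the prediction fails even asymptotically. There is an absolute constant $\delta>0$ such that, for every prime $n\geq 5$ and every prime power $q$ large enough in terms of $n$, all Sidon spaces of $\fqn$ have dimension at most $(\frac12-\delta)n$. Hence, for a positive proportion of the dimensions $k\le n/2$, there is no cyclic subspace code of length $n$ and minimum distance $2k-2$. The proof attaches to a hypothetical large Sidon space an algebraic curve, whose functions of small degree violate the Sidon property.
\end{abstract}

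\noindent\textbf{Keywords}: Sidon space; cyclic subspace code; product of subspaces; function field

\medskip
\noindent\textbf{MSC2020}: Primary 11T71; 11T99. Secondary 11P70; 14G15; 94B05.

\section{Introduction}

Sidon spaces first appeared in the work of Bachoc, Serra and Z\'emor \cite{BSZ} on Vosper's theorem for field extensions. An $\fq$-subspace $V$ of $\fqn$ is a \textbf{Sidon space} if every equality $ab=cd$ between nonzero elements of $V$ forces $\{a\fq,b\fq\}=\{c\fq,d\fq\}$.

Much of the later interest comes from network coding \cite{KK}. The set $\mathcal{G}_q(n,k)$ of $k$-dimensional $\fq$-subspaces of $\fqn$ carries the \textbf{subspace metric} $d(U,V)=2k-2\dim(U\cap V)$. A \textbf{cyclic subspace code} \cite{EV} is a nonempty union of orbits $\mathrm{Orb}(V)=\{\gamma V\colon\gamma\in\fqn^*\}$. The two notions are related as follows.

\begin{theorem}\cite[Lemma 34]{RRT}\label{thm:RRT}
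A subspace $V\in\mathcal{G}_q(n,k)$ is a Sidon space if and only if $\mathrm{Orb}(V)$ has size $\frac{q^n-1}{q-1}$ and minimum distance $2k-2$, that is, $\dim(V\cap\gamma V)\leq 1$ for all $\gamma\in\fqn\setminus\fq$.
\end{theorem}

The basic question is how large a Sidon space can be. By \cite[Theorem 18]{BSZ}, a Sidon space of dimension $k\geq3$ satisfies $2k\leq n$. The following conjecture, which originates in \cite{TMBR} (see also \cite{GMT,RRT}), says that there is no other restriction.

\begin{conjecture}\label{conj}
If $2k\leq n$, then $\fqn$ contains a Sidon space of dimension $k$.
\end{conjecture}

The binary case $n=2k$ is exceptional, as the example $n=8$ shows \cite{GMT}. In the positive direction, Roth, Raviv and Tamo \cite{RRT} obtained Sidon spaces
\begin{enumerate}
\item of dimension $n/2$, when $n$ is even and $q\geq3$;
\item of dimension $k$, when $k$ divides $n$ and $n\geq 3k$;
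\item of dimension $\lfloor (n-2)/4\rfloor$, for all $q$ and all $n\geq6$.
\end{enumerate}
The spaces of the first two kinds lie in the sum of two multiplicative cosets of a subfield. Castello, Polverino, Santonastaso and Zullo \cite{CPSZ} characterized the Sidon spaces of this shape and found many inequivalent ones. For other constructions of Sidon spaces and of the associated codes see \cite{BEGR,CS,LL,OO,YJ}. When $n$ is prime there is no intermediate field to work with, and the results above only place the largest dimension between about $n/4$ and $n/2$.

Our main result is that in this case the constant $1/2$ is wrong.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. For every prime $n\geq5$ there is $q_0(n)$ such that, for every prime power $q\geq q_0(n)$, every Sidon space $V$ of $\fqn$ satisfies
\[\dim_{\fq}V\leq\left(\tfrac12-\delta\right)n.\]
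\end{theorem}

There is no assumption on the characteristic. So, over large fields, Conjecture \ref{conj} holds for even $n$, whereas for prime $n$ it fails for a positive proportion of the values of $k$. For codes with any number of orbits we get the following.

\begin{corollary}\label{cor:codes}
Let $n\geq5$ be prime, $q\geq q_0(n)$ and $|k-n/2|<\delta n$. Then every cyclic subspace code in $\mathcal{G}_q(n,k)$ has minimum distance at most $2\min\{k,n-k\}-4$.
\end{corollary}

Let $V$ be a Sidon space of dimension close to $n/2$. We study the variety of nontrivial solutions of $ab=cd$ in $V$. It has no $\fq$-rational point, so by the Lang--Weil bound \cite{LW} the Frobenius map fixes none of its components. This use of the Lang--Weil bound is classical for semifields \cite{Men}. In Section \ref{sec:sing} an intersection number prime to $n$ yields a large family of singular points, over a field where $\fqn$ still has no zero divisors. In Section \ref{sec:rigid} we show that such a family forces $V$ to be almost invariant under a multiplication, or almost self-dual. Either alternative gives a subspace $T$ whose product with most of $V$ is barely larger than $V$. In Section \ref{sec:curve} we show that $T$ comes from a curve, and we descend the curve to the ground field. Section \ref{sec:proof} puts these steps together.

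\section{Products of subspaces and extension of scalars}

From now on $n$ is an odd prime. For a field $\Omega\supseteq\fq$ and an $\fq$-subspace $V$ of $\fqn$ put $L_\Omega=\fqn\otimes_{\fq}\Omega$ and $V_\Omega=V\otimes_{\fq}\Omega$. We omit the subscript when $\Omega$ is clear, and dimensions are then taken over $\Omega$. The \textbf{product} $AB$ of two subspaces of $L_\Omega$ is the span of the products $ab$ with $a\in A$, $b\in B$, and powers $A^j$ are defined accordingly. Orthogonal complements refer to the trace form.

\begin{definition}
A field $\Omega\supseteq\fq$ is \textbf{admissible} if $L_\Omega$ is a field, or equivalently if $\Omega$ contains no copy of $\fqn$.
\end{definition}

In this case $L_\Omega/\Omega$ is cyclic of prime degree $n$. Admissibility is preserved by purely transcendental extensions and by finite extensions of degree prime to $n$. For $x\in L_\Omega$ we denote by $\fq(x)$ the subfield of $\Omega$ generated by the coordinates of $x$ in an $\fq$-basis of $\fqn$, and by $\td(x)$ its transcendence degree over $\fq$. We use the same notation for several elements. Note that $\td(x^j)=\td(x)$ for $j\geq1$, since the $j$-th power map has finite fibres. A derivation of $\Omega$ acts coordinatewise as a derivation of $L_\Omega$, and it preserves every $V_\Omega$.

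We need the linear forms of the Cauchy--Davenport and Pl\"unnecke inequalities. The second one is proved by the method of Petridis \cite{Pet}.

\begin{theorem}\cite{HLX}\label{thm:CD}
If $\Omega$ is admissible and $A,B$ are nonzero subspaces of $L_\Omega$, then $\dim AB\geq\min\{n,\dim A+\dim B-1\}$.
\end{theorem}

\begin{theorem}\cite{Lec}\label{thm:Plu}
If $\Omega$ is admissible and $A,T$ are nonzero subspaces of $L_\Omega$ with $\dim AT\leq\kappa\dim A$, then there is a nonzero subspace $X\subseteq A$ with $\dim XT^j\leq\kappa^j\dim X$ for all $j\geq1$.
\end{theorem}

The next lemma is well known; compare \cite{Fla}.

\begin{lemma}\label{lem:rank}
Let $\Phi$ be a polynomial map from a vector space over an infinite field to $\mathrm{Hom}(X,Y)$, and let $p$ be a point where $\Phi$ has maximal rank. Then every directional derivative of $\Phi$ at $p$ maps $\ker\Phi(p)$ into $\im\Phi(p)$. In particular, if all members of a linear space of maps have rank at most $\rho$, then they all map one subspace of codimension at most $\rho$ into one subspace of dimension at most $\rho$.
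\end{lemma}
\begin{proof}
Choose bases in which $\Phi(p)$ is an identity block bordered by zeros. The minors obtained by adding one row and one column to this block vanish identically. Their derivatives at $p$ are the entries of the complementary block of the derivative of $\Phi$.
\end{proof}

Part (iii) of the following lemma imitates the usual proof of Martens' theorem on special divisors \cite[Chapter IV]{ACGH}.

\begin{lemma}\label{lem:tangent}
Let $V,V'$ be $\fq$-subspaces of $\fqn$, let $\Omega$ be admissible and let $\eta\in L_\Omega^*$. Put
\[A=\{v\in V\colon \eta v\in V'\},\quad B=V'+\eta V,\quad T=\{\theta\in L_\Omega\colon\theta A\subseteq B\}\]
and $r=\dim V-\dim A=\dim B-\dim V'$. Then
\begin{enumerate}[(i)]
\item $\dim T\geq\td(\eta)$;
\item if $A$ contains an element $a$ with $\td(a)=\dim V$, then $\dim T\geq r+1$;
\item if $V'=V$, then $r\geq\min\{\dim V,\ n-\dim V,\ (\td(\eta)-1)/2\}$.
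\end{enumerate}
\end{lemma}
\begin{proof}
The spaces $A,B,T$ are defined over $\fq(\eta)$. As $\fq$ is perfect, the derivations $\partial$ of $\fq(\eta)$ form a space of dimension $\td(\eta)$, on which $\partial\mapsto\partial\eta$ is injective. For $v\in A$ we have $(\partial\eta)v=\partial(\eta v)-\eta\,\partial v\in B$. This proves (i).

For (ii), scale $\eta$ so that one coordinate equals $1$. Then $\td(a)\leq\td(\eta)+\dim A$, so $\td(\eta)\geq r$. The chosen coordinate vanishes on all the $\partial\eta$, and $T$ also contains $\eta$.

For (iii), assume $A\neq0$ and $B\neq L_\Omega$. Theorem \ref{thm:CD} and $TA\subseteq B$ give $\dim T\leq 2r+1$, and we conclude by (i).
\end{proof}

Regard $V$ as an affine space over $\fq$, and let $Z=Z(V)$ be the scheme of quadruples $(a,b,c,d)$ of elements of $V$ such that
\[ab=cd,\qquad a\wedge c\neq0,\qquad a\wedge d\neq0.\]
It is defined by $\dim V^2$ quadratic equations and by open conditions. If $V$ is a Sidon space, then $Z(\fq)=\emptyset$. We write $\sigma$ for the Frobenius automorphism of $\fqb/\fq$, and also for the automorphisms it induces on constant field extensions.

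\begin{definition}
$V$ is a \textbf{strong Sidon space} if $Z(V)$ contains no absolutely irreducible subvariety defined over $\fq$.
\end{definition}

\begin{lemma}\label{lem:LW}
\begin{enumerate}[(i)]
\item There is $q_0(n)$ such that, for $q\geq q_0(n)$, every Sidon space of $\fqn$ is strong.
\item Let $V$ be a strong Sidon space and let $F$ be a field in which $\fq$ is algebraically closed. Then $\dim(V_F\cap\gamma V_F)\leq1$ for all $\gamma\in L_F\setminus F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $W\subseteq Z$ is absolutely irreducible and $\sigma$-stable. Let $Z_0$ be a component over $\fqb$ of the affine variety $ab=cd$ which contains $W$. As long as $Z_i\neq Z_i^\sigma$, let $Z_{i+1}$ be a component of $Z_i\cap Z_i^\sigma$ which contains $W$. After at most $4n$ steps we reach a $\sigma$-stable irreducible variety, whose degree is bounded in terms of $n$ by B\'ezout's inequality. It meets $Z$, so the product of some coordinate of $a\wedge c$ and some coordinate of $a\wedge d$ does not vanish identically on it. For large $q$ the Lang--Weil bound \cite{LW} gives an $\fq$-point outside this quartic hypersurface, and so a point of $Z(\fq)$.

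(ii) Otherwise there are independent $a,d\in V_F\cap\gamma^{-1}V_F$. Then $(a,\gamma d,\gamma a,d)$ is a point of $Z(F)$, and its closure over $\fq$ is absolutely irreducible.
\end{proof}

\section{Singular solutions of $ab=cd$}\label{sec:sing}

We start by producing a singular point of $Z$ which is very generic and is defined over an admissible field. We use localized Chern classes and refined intersection products as in \cite[Chapters 6, 8 and 14]{Ful}.

\begin{proposition}\label{prop:sing}
Let $V$ be a strong Sidon space of dimension $k<n/2$. Put $m=n-2k+2$ and suppose that $2m\leq k-2$. Then there are a perfect field $F$ in which $\fq$ is algebraically closed and an integer $e$ prime to $n$ with the following property. Over $\Omega=F\,\F_{q^e}$ there are $(a,b,c,d)\in Z(\Omega)$ and $\xi\in L_\Omega$ such that
\begin{enumerate}[(i)]
\item $a\in V_F$, $\td(a)=k$ and $\td(a,c)\geq 2k-2m-2$;
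\item $\xi a,\xi b,\xi c,\xi d\in V^\perp$, but $\xi V\not\subseteq V^\perp$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\nu=\dim V^2$ and $\mu=\nu-2k+2$, so that $1\leq\mu\leq m$ by Theorem \ref{thm:CD}. Let $a$ be an element of $V$ with independent indeterminate coordinates, and let $\Pi$ be the projective space of $V/\langle a\rangle$, of dimension $k-2$. Let $\Pi_1\subseteq\Pi$ be the $2\mu$-dimensional subspace cut out by $k-2-2\mu$ hyperplanes with new indeterminate coefficients. Let $\Omega_1$ be the field generated over $\fq$ by all these indeterminates. Let $\F'$ be the union of the fields $\F_{q^j}$ with $n\nmid j$, and put $\Omega_1'=\Omega_1\F'$. This field is admissible.

\smallskip
\noindent\textbf{Step 1}: two conjugate cycles that meet.\\
Multiplication induces a bilinear map $V/\langle a\rangle\times V/\langle a\rangle\to V^2/aV$. Its zero locus
\[Y=\{(c,d)\in\Pi_1\times\Pi\colon cd\in aV\}\]
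is defined by $\nu-k=k-2+\mu$ equations of bidegree $(1,1)$. Let $h_1,h_2$ be the hyperplane classes of the two factors. Then $Y$ supports a $\mu$-dimensional cycle of class $(h_1+h_2)^{\nu-k}$, whose degree against $h_1^\mu$ is $\binom{\nu-k}{\mu}$. This is prime to $n$, because $\nu-k<n$. Hence there is an integral subvariety $W\subseteq Y$ over $\Omega_1'$, of dimension $\mu$, such that $w=\deg(h_1^\mu\cdot W)$ is prime to $n$.

A general linear projection of the first factor maps $W$ onto a projective space with degree $w$. So the function field of $W$ is admissible. Every proper finite extension of $\F'$ contains $\fqn$, so $\F'$ is algebraically closed in this function field. Therefore $W$ remains irreducible over $\Omega_1\fqb$.

The refined pull-back of the diagonal under $W\times W^\sigma\to\Pi_1\times\Pi_1$ is a zero-cycle of degree $w^2$ on $W\times_{\Pi_1}W^\sigma$. So there are an extension $\Omega_2/\Omega_1'$ of finite degree prime to $n$ and $\Omega_2$-points
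\[(c,d)\in W,\qquad (c,d')\in W^\sigma\]
with the same first coordinate.

\smallskip
\noindent\textbf{Step 2}: one of these points is singular.\\
A point $(c,d)$ of $Y$ gives a point $(a,cd/a,c,d)$ of $Z$ once representatives $c,d\in V$ are chosen. Changing the representatives amounts to the action of a connected group, which preserves every component of $Z$ over $\fqb$. Thus each such component $Z'$ determines a closed subset $Y(Z')$ of $Y$ over $\Omega_1\fqb$. These subsets cover $Y$, and $Y(Z'^\sigma)=Y(Z')^\sigma$.

By irreducibility, $W\subseteq Y(Z')$ for some $Z'$, and then $W^\sigma\subseteq Y(Z'^\sigma)$. Since $V$ is strong, $Z'\neq Z'^\sigma$. The fibre of $Y$ over $c$ is a projective space containing $d$ and $d'$, so it lies in some $Y(Z'')$. The component $Z''$ differs from at least one of $Z'$ and $Z'^\sigma$. Hence, after renaming $d'$ as $d$ if necessary, the point $(a,b,c,d)$ with $b=cd/a$ lies on two components of $Z$.

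At this point the Jacobian of the $\nu$ equations of $Z$ has rank less than $\nu$, that is
\[aV+bV+cV+dV\neq V^2.\]
Any $\xi\in L_{\Omega_2}$ orthogonal to the left-hand side but not to $V^2$ satisfies (ii). Moreover, the closure of $c$ in $\Pi$ over $\fq(a)$ meets the generic subspace $\Pi_1$, so it has dimension at least $k-2-2\mu$. Thus $\td(a,c)\geq2k-2m-2$.

\smallskip
\noindent\textbf{Step 3}: the choice of $F$.\\
Let $\Gamma=\mathrm{Aut}(\overline{\Omega}_1/\Omega_1)$. The subgroup fixing $\Omega_2$ has index prime to $n$, so it contains a Sylow pro-$n$ subgroup $\Gamma_n$ of $\Gamma$. Apply the Frattini argument to the normal subgroup fixing $\Omega_1'$, which contains $\Gamma_n$. It shows that the normalizer of $\Gamma_n$ maps onto $\mathrm{Gal}(\F'/\fq)$. Since $\Gamma_n$ maps onto $\mathrm{Gal}(\fqb/\F')$, the normalizer contains an element $s$ which induces $\sigma$ on $\fqb$.

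Let $F\subseteq\overline{\Omega}_1$ be the fixed field of $s$. It is perfect, it contains $\Omega_1$, and $\fq$ is algebraically closed in it. Its finite extensions are the fields $F\,\F_{q^e}$. The pro-$n$ part of $s$ normalizes $\Gamma_n$, so it lies in $\Gamma_n$ and fixes $\Omega_2$. Hence the coordinates of $b,c,d,\xi$ lie in $F\,\F_{q^e}$ for some $e$ prime to $n$.
\end{proof}

\begin{remark}
For $n=\nu=2k$ we have $\mu=2$, and the intersection number in Step 1 is $\binom k2$, which is divisible by every odd prime factor of $n$. This is consistent with the existence of Sidon spaces of dimension $n/2$ for even $n$.
\end{remark}

\section{Almost invariant subspaces}\label{sec:rigid}

The point given by Proposition \ref{prop:sing} provides the same multiplicative pattern inside $V$ and inside $V^\perp$. We now show that there are only two explanations for this.

\begin{theorem}\label{thm:rigid}
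There is an absolute constant $C$ with the following property. Let $m\geq1$, and let $V_1,V_2$ be $\fq$-subspaces of $\fqn$ with $|\dim V_i-n/2|\leq m$. Let $\Omega$ be admissible, and let $\alpha,\beta,a_1,a_2\in L_\Omega^*$ satisfy $\td(\alpha)\geq n-m$ and
\[a_i,\ \alpha a_i,\ \beta a_i,\ \alpha\beta a_i\in V_i\qquad(i=1,2).\]
Put $\xi=a_2/a_1$. Then
\[\dim(V_1+\beta V_1)\leq\dim V_1+Cm\qquad\text{or}\qquad\dim(V_2+\xi V_1)\leq\dim V_2+Cm.\]
\end{theorem}

We may assume that $m/n$ is smaller than any given absolute constant, since otherwise the statement is trivial for large $C$. We may also assume that $\Omega=\fq(\alpha,a_1,\beta a_1,a_2)$, which is an infinite field.

In this section $L=L_\Omega$ and all implied constants are absolute. For $\Omega$-linear maps we write $X\approx Y$ if $X-Y$ has rank $O(m)$. An element of $L$ also denotes the corresponding multiplication operator. Thus $Xu$ is a composition of operators, while $X(u)$ is an element of $L$ or the multiplication by it. A derivation of $\Omega$ acts entrywise on matrices written in $\fq$-bases. It preserves the relation $\approx$, because a matrix of rank $\rho$ is a product of two matrices with inner size $\rho$, so that its derivative has rank at most $2\rho$.

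\begin{lemma}\label{lem:XuY}
Let $X,Y\in\mathrm{End}_\Omega(L)$, and let $U$ be a nonzero subspace of $L$ with $\dim U\geq\dim\ker X-O(m)$. If $XuY\approx0$ for all $u\in U$, then $X\approx0$ or $Y\approx0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rank} there is a subspace $T$ of codimension $O(m)$ in $\im Y$ such that $X(UT)$ has dimension $O(m)$. If $T=0$ then $Y\approx0$, and if $UT=L$ then $X\approx0$. Otherwise Theorem \ref{thm:CD} gives
\[\dim U+\dim T-1\leq\dim UT\leq\dim\ker X+O(m).\]
So $\dim T=O(m)$ and $Y\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\textbf{Step 1}: differentiating the pattern.\\
Put $I_i=V_i\cap\alpha^{-1}V_i$. By Lemma \ref{lem:tangent}(iii), $I_i$ has dimension $O(m)$ and $V_i+\alpha V_i$ has codimension $O(m)$. Since $a_i,\beta a_i\in I_i$ and $I_i$ is defined over $\fq(\alpha)$, the field $\Omega$ is generated over $\fq(\alpha)$ by $O(m)$ elements. Extending an $\Omega$-valued derivation across a simple field extension imposes at most one linear condition. Hence there are a subspace $\cD\subseteq L$ of codimension $O(m)$ and derivations $\partial_u$ of $\Omega$, depending linearly on $u\in\cD$, such that $\partial_u\alpha=u$. We will shrink $\cD$ a bounded number of times, always keeping its codimension $O(m)$.

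Choose a linear map $S_i\colon L\to V_i$ such that $x+\alpha S_i(x)\in V_i$ for all $x\in V_i+\alpha V_i$. Then
\begin{equation}\label{eq:S}
S_i(v+\alpha w)+w\in I_i\qquad(v,w\in V_i).
\end{equation}
So $S_i^2\approx0$, $S_i\alpha S_i\approx-S_i$, and $\im S_i$ has codimension $O(m)$ in $V_i$. Define $J,p\colon V_i\times V_i\to L$ by $J(v,w)=v+\alpha w$ and $p(v,w)=w$. Then \eqref{eq:S} gives $S_iJ\approx-p$, and differentiating we get
\[(\partial_uS_i)J\approx-S_iup\approx S_iuS_iJ.\]
As $\im J$ has codimension $O(m)$, it follows that $\partial_uS_i\approx S_iuS_i$.

If $x\in I_i$, then $\partial_ux\in V_i$ and $ux+\alpha\,\partial_ux\in V_i$. So $\partial_ux-S_i(ux)\in I_i$ by \eqref{eq:S}. Shrinking $\cD$, we may assume that this difference vanishes for $x=a_i$ and $x=\beta a_i$, for $i=1,2$. Put $R_i=a_i^{-1}S_ia_i$. For $u\in\cD$ we obtain $\partial_ua_i=a_iR_i(u)$ and
\begin{equation}\label{eq:der}
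\partial_u\beta=[R_i,\beta](u),\qquad\partial_uR_i\approx R_iuR_i+[R_i,R_i(u)].
\end{equation}
Moreover
\begin{equation}\label{eq:alg}
R_i^2\approx0,\qquad R_i\alpha R_i\approx-R_i,
\end{equation}
and $\im R_i$ has codimension $O(m)$ in $a_i^{-1}V_i$.

Write $X'=[X,\beta]$ for any operator $X$, and put
\[R=R_1,\qquad H=R',\qquad\Delta=R_2-R_1.\]
If $\theta\in L^*$ and $[R,\theta]\approx0$, then comparing the images of $R\theta$ and $\theta R$ and using Lemma \ref{lem:tangent}(iii) we get
\begin{equation}\label{eq:comm}
\dim(V_1+\theta V_1)=\dim V_1+O(m)\qquad\text{and}\qquad\td(\theta)=O(m).
\end{equation}
So $H\approx0$ gives the first alternative of the theorem. Likewise $\Delta\approx0$ gives the second one, by comparing the images of $R_1$ and $R_2$.

\smallskip
\noindent\textbf{Step 2}: either $H''\approx0$, or $\Delta\approx s$ for some $s\in L$.\\
By \eqref{eq:der}, $\Delta'$ vanishes on $\cD$. So $\Delta'\approx0$ and $R_2'\approx H$. Differentiating $[\Delta,\beta]\approx0$ by means of \eqref{eq:der} gives
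\[Hu\Delta+\Delta uH+[H,\Delta(u)]+[\Delta,H(u)]\approx0\qquad(u\in\cD).\]
Taking the commutator with $\beta$, we find
\begin{equation}\label{eq:II}
H'u\Delta+\Delta uH'+[H',\Delta(u)]\approx0\qquad(u\in\cD).
\end{equation}
Suppose that $u$ and $\beta u$ both lie in $\cD$, so that $\Delta(\beta u)=\beta\Delta(u)$. Multiply \eqref{eq:II} by $\beta$ on the right, and subtract \eqref{eq:II} written for $\beta u$. After shrinking $\cD$ we are left with
\[(\Delta u-\Delta(u))H''\approx0\qquad(u\in\cD).\]
Fix a nonzero $u_0\in\cD$, and put $s=\Delta(u_0)/u_0$ and $U=\cD\cap\ker(\Delta-s)$. Then $U\neq0$ and $(\Delta-s)uH''\approx0$ for all $u\in U$. Lemma \ref{lem:XuY} proves the claim.

\smallskip
\noindent\textbf{Step 3}: if $\Delta\approx s$, then $s=0$.\\
Substituting $R_2\approx R+s$ in \eqref{eq:alg} gives
\[Rs+sR\approx-s^2,\qquad R\alpha s+\alpha sR\approx-s-\alpha s^2.\]
Now $[R\theta+\theta R,\theta]=[R,\theta^2]$ for $\theta\in L$. Hence $[R,s^2]\approx0$ and $[R,\alpha^2s^2]\approx0$. If $s\neq0$, then $[R,\alpha^2]\approx0$, and \eqref{eq:comm} yields $\td(\alpha)=\td(\alpha^2)=O(m)$. This contradicts the hypothesis.

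\smallskip
\noindent\textbf{Step 4}: if $H''=R'''\approx0$, then $H\approx0$.\\
Denote by $R^{(j)}$ the $j$-fold commutator of $R$ with $\beta$. In characteristic $3$ we have $R^{(3)}=[R,\beta^3]$, and in characteristic $2$ we have $R^{(4)}=[R,\beta^4]$. In these cases \eqref{eq:comm} gives $\td(\beta)=O(m)$. The elements $H(u)=\partial_u\beta$ with $u\in\cD$ then span a space of dimension $O(m)$, so $H\approx0$.

Assume now that the characteristic is at least $5$. For $u\in\cD$ and $j=2,3$, formula \eqref{eq:der} gives
\begin{equation}\label{eq:Rj}
\partial_uR^{(j)}\approx\sum_{i=0}^j\binom ji R^{(i)}uR^{(j-i)}+[R^{(j)},R(u)]+j[R^{(j-1)},H(u)].
\end{equation}
For $j=3$ this reads $R''uR'+R'uR''+[R'',H(u)]\approx0$. One more commutator with $\beta$ gives $2R''uR''\approx0$ for all $u\in\cD$, so $R''\approx0$ by Lemma \ref{lem:XuY}. Now \eqref{eq:Rj} with $j=2$ reads
\begin{equation}\label{eq:RB}
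HuH+[H,H(u)]\approx0\qquad(u\in\cD).
\end{equation}
If $U=\cD\cap\ker H$ is nonzero, then $HuH\approx0$ for all $u\in U$, and $H\approx0$ by Lemma \ref{lem:XuY}.

It remains to exclude that $H$ is injective on $\cD$. In that case choose an operator $D$ with $DH\approx HD\approx1$. Multiplying \eqref{eq:RB} by $D$ on both sides gives $[D,H(u)]\approx u$. Since $\dim H(\cD)>n/2$, every $\theta\in L$ is a quotient of two elements of $H(\cD)$. So $[D,\theta]\approx\dot\theta$ for some $\dot\theta\in L$, with a rank bound independent of $\theta$. A nonzero multiplication has rank $n$. Hence $\dot\theta$ is unique, and $\theta\mapsto\dot\theta$ is an $\Omega$-linear derivation of $L$. It is zero because $L/\Omega$ is separable. But it sends $H(u)$ to $u$ for all $u\in\cD$, a contradiction.
\end{proof}

\section{Small products and algebraic curves}\label{sec:curve}

Subspaces with a small square are expected to come from curves. This is the theme of Castelnuovo theory \cite{Har} and of the function field versions of Freiman's theorem \cite{BCZ,CZ}. We need such a statement inside $L_\Omega$, where no curve is given in advance. We first prove a substitute for Castelnuovo's base point free pencil trick.

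\begin{lemma}\label{lem:pencil}
Let $\Omega$ be infinite and admissible. Let $G,A\subseteq L_\Omega$ be subspaces with $2\leq\dim G\leq\dim A$ and $GA\neq L_\Omega$, and put
\[g(G,A)=\dim GA-\dim G-\dim A+1.\]
Let $\cU$ be a nonempty Zariski open subset of $G\times G$. Then there are subspaces $G_1\subseteq G$ and $A_1\subseteq A$, both of codimension at most $g(G,A)$, such that $M=G_1A_1$ satisfies
\[G_1M=xM+yM\]
for all $(x,y)$ in a nonempty open subset of $\cU\cap(G_1\times G_1)$.
\end{lemma}
\begin{proof}
We use induction on $g(G,A)$, which is nonnegative by Theorem \ref{thm:CD}. The equality $G^2A=xGA+yGA$ is an open condition on $(x,y)$, so we may assume that it never holds. Then there is a linear form $\phi_{x,y}$ on $G^2A$, depending polynomially on $(x,y)\in G\times G$ and not identically zero, which vanishes on $xGA+yGA$. Define
\[\Phi\colon G\times G\times G\to(GA)^*,\qquad\Phi(x,y,z)(w)=\phi_{x,y}(zw),\]
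and regard its values as bilinear forms on $G\times A$.

Choose $(x,y,z)\in\cU\times G$, with $x,y$ independent, at which this bilinear form has its maximal rank $\rho\geq1$. Let $G_0\subseteq G$ and $A_0\subseteq A$ be its two kernels, both of codimension $\rho$. The space $G_0$ contains $x$, $y$ and the subspace $N=\{v\in G\colon\phi_{x,y}(vGA)=0\}$. By Lemma \ref{lem:rank}, all directional derivatives of $\Phi$ at $(x,y,z)$ vanish on $G_0A_0$.

Suppose that the derivative in the direction $(\dot x,\dot y,\dot z)$ is zero. Differentiating the identities $\Phi(x,y,z)(xv)=\Phi(x,y,z)(yv)=0$, for $v\in A$, shows that $\dot x,\dot y\in G_0$. If moreover $\dot x=\dot y=0$, then $\dot z\in N\subseteq G_0$. So the differential of $\Phi$ is injective on the product of three copies of a complement of $G_0$. Therefore
\[\dim G_0A_0\leq\dim GA-3\rho,\qquad\text{that is}\qquad g(G_0,A_0)\leq g(G,A)-\rho.\]
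Since $(x,y)\in\cU\cap(G_0\times G_0)$, the induction hypothesis applies to $G_0$ and $A_0$.
\end{proof}

For a divisor $D$ of a function field in one variable we denote by $\cL(D)$ its Riemann--Roch space. The \textbf{degree} of a function is the degree of its pole divisor.

\begin{proposition}\label{prop:curve}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\Omega$ be infinite, perfect and admissible, and let $0<\varepsilon\leq\varepsilon_0$. Let $G\subseteq L_\Omega$ be a subspace of dimension $\ell$, with
\[1/\varepsilon\leq\ell\leq n/20\qquad\text{and}\qquad\dim G^5\leq(5+\varepsilon)\ell.\]
Then there are a function field $E$ of genus $g$ with full constant field $\Omega$, a place $P$ whose residue field contains $L_\Omega$, an effective divisor $D$ not containing $P$, a subspace $\widetilde G\subseteq\cL(D)$ and a nonzero $x\in G$, such that evaluation at $P$ maps $\widetilde G$ injectively into $x^{-1}G$ and
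\[\dim\widetilde G=\ell-O(\varepsilon\ell),\qquad\deg D=\ell+O(\varepsilon\ell),\qquad g=O(\varepsilon\ell).\]
The implied constants are absolute.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:CD}, $\dim G^j=j\ell+O(\varepsilon\ell)$ for $1\leq j\leq5$. Apply Lemma \ref{lem:pencil} to the pair $(G,G)$ and the set of independent pairs. We obtain $G_1$, a nonzero space $M\subseteq G^2$ and an open set $\cU_1\subseteq G_1\times G_1$. Apply it again to the pair $(G_1,(G^5)^\perp)$ and to $\cU_1$. Here the product lies in $(G^4)^\perp$, so the codimensions are again $O(\varepsilon\ell)$. We obtain $G_2\subseteq G_1$, a space $M^\vee\subseteq(G^4)^\perp$ and independent $x,y\in G_2$ with
\[G_2M\subseteq xM+yM,\qquad G_2M^\vee=xM^\vee+yM^\vee.\]
We have $\dim G_2=\ell-O(\varepsilon\ell)$ and, by Theorem \ref{thm:CD}, $\dim M^\vee\geq n-4\ell-O(\varepsilon\ell)$. Replacing $G$ by $x^{-1}G$ and rescaling the other spaces accordingly, we may assume that $x=1$. Then $L_\Omega=\Omega[y]$.

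For $j\geq0$ put $N_j=(G_2^jM^\vee)^\perp$. Then
\[G_2N_{j+1}\subseteq N_j,\qquad N_{j+1}=N_j\cap y^{-1}N_j,\qquad M\subseteq N_2.\]
Since $G_2M^\vee\subseteq(G^3)^\perp$, we also have $\dim N_0-\dim N_1\leq\ell+O(\varepsilon\ell)$. Let $t$ be an indeterminate and define the $\Omega[t]$-modules
\[\cF_j=\mathrm{coker}\big(t-y\colon\Omega[t]\otimes N_{j+1}\to\Omega[t]\otimes N_j\big).\]
The space $N_0\neq L_\Omega$ contains no nonzero $y$-stable subspace. So it contains no eigenvector of $y$, even over $\overline\Omega$, and $t-y$ is injective at every value of $t$. Hence $\cF_j$ is free of rank $\dim N_j-\dim N_{j+1}$. Moreover, $y$ induces an injection $N_{j+1}/N_{j+2}\to N_j/N_{j+1}$. By the snake lemma, the natural maps $\cF_{j+1}\to\cF_j$ are injective, and we regard them as inclusions.

Multiplication by $z\in G_2$ induces maps $\hat z\colon\cF_{j+1}\to\cF_j$, and the composites $\hat z_1\hat z_2$ and $\hat z_2\hat z_1$ agree on $\cF_2$. Let $\cM\subseteq\cF_2$ be the submodule generated by $1\otimes M$. For $v\in M$ write $zv=v_0+yv_1$ with $v_0,v_1\in M$. Then
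\begin{equation}\label{eq:zhat}
\hat z(1\otimes v)=1\otimes v_0+t\otimes v_1.
\end{equation}
So the $\hat z$ are commuting endomorphisms of $\cM$, with $\hat y=t$. They generate a finite torsion-free $\Omega[t]$-algebra $\cO$. The map $\ev\colon\cM\to L_\Omega$, $t^i\otimes v\mapsto y^iv$, is nonzero and satisfies $\ev\circ\hat z=z\ev$. Hence $\hat z\mapsto z$ defines a homomorphism $\cO\to L_\Omega$.

Let $\mathfrak p$ be a minimal prime of $\cO$ contained in its kernel, and let $E$ be the fraction field of $\cO/\mathfrak p$. Then $E$ is a residue field of the Artinian algebra $\cO\otimes\Omega(t)$, which acts faithfully on $\cM\otimes\Omega(t)$. So the pole divisor $D$ of $t$ in $E$ has degree over $\Omega$ equal to
\[[E:\Omega(t)]\leq\mathrm{rank}\,\cF_0\leq\ell+O(\varepsilon\ell).\]
Each $\hat z$ is integral over $\Omega[t]$. By \eqref{eq:zhat}, $\hat z/t$ preserves the $\Omega[1/t]$-module generated by $1\otimes M$, so it is integral over $\Omega[1/t]$. Hence the images of the $\hat z$ in $E$ form a subspace $\widetilde G$ of $\cL(D)$. Extend $\cO/\mathfrak p\to L_\Omega$ to a place $P$ of $E$. It is not a pole of $t$, and evaluation at $P$ maps $\widetilde G$ bijectively onto $G_2$.

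Let $\Omega'$ be the constant field of $E$. Since $[\Omega':\Omega]\leq\deg D<n$, it is linearly disjoint from $L_\Omega$ in the residue field of $P$. So a basis of $\widetilde G$ stays independent over $\Omega'$, and
\[\dim G_2\leq\frac{\deg D}{[\Omega':\Omega]}+1.\]
For small $\varepsilon$ this forces $\Omega'=\Omega$, and it gives the lower bound on $\deg D$. Finally $\dim\cL(D)>\frac12\deg D+1$, so $D$ is nonspecial by Clifford's theorem. The Riemann--Roch theorem now gives $g=O(\varepsilon\ell)$.
\end{proof}

The next step is to descend this curve. We recall Mumford's theorem \cite{Mum}: if $\deg D\geq3g+1$, then the graded ring $\bigoplus_{j\geq0}\cL(jD)$ is generated in degree one, and its ideal of relations is generated by quadrics.

\begin{proposition}\label{prop:descent}
For every $K\geq1$ there is $c_K>0$ with the following property. Let $F$ be an infinite perfect field in which $\fq$ is algebraically closed, and let $\Omega=F\,\F_{q^e}$ with $n\nmid e$. Let $V\in\mathcal{G}_q(n,k)$ with $n/3\leq k\leq n/2$, and let $1/c_K\leq m\leq c_Kn$. Suppose that there are subspaces $T\subseteq L_\Omega$ and $A\subseteq V_\Omega$ such that
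\[1\in T,\qquad\dim T=m,\qquad\dim A\geq k-Km,\qquad\dim TA\leq k+Km.\]
Then there is $\gamma\in L_F\setminus F$ with $\dim(V_F\cap\gamma V_F)\geq2$.
\end{proposition}
\begin{proof}
Fix a small absolute constant $\varepsilon\leq\varepsilon_0$, and then an integer $J$ such that $(1+\varepsilon/5)^J>24(J+1)K$. We take $c_K$ small in terms of $K$, $\varepsilon$ and $J$. The automorphism $\sigma$ generates $\mathrm{Gal}(\Omega/F)$, and it acts on $L_\Omega$ with fixed field $L_F$.

\smallskip
\noindent\textbf{Step 1}: an almost $\sigma$-stable subspace with small powers.\\
Put $T_j=T+\sigma T+\dots+\sigma^jT$ and $A_J=A\cap\sigma A\cap\dots\cap\sigma^JA$. Since $A\subseteq V\cap TA$, we have $\dim(V+TA)\leq k+2Km$. Hence
\[\dim A_J\geq k-(J+1)Km\geq n/4,\qquad\dim T_JA_J\leq k+2(J+1)Km.\]
So $\dim T_JA_J\leq(1+\lambda)\dim A_J$ with $\lambda=12(J+1)Km/n$. By Theorem \ref{thm:Plu} there is a nonzero subspace $X\subseteq V_\Omega$ with
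\begin{equation}\label{eq:X}
\dim XT_J^{\,i}\leq(1+2i\lambda)\dim X\leq\tfrac32\dim X\qquad(1\leq i\leq5^J).
\end{equation}
Theorem \ref{thm:CD} now gives $\dim X\geq2(m-1)\geq4$ and $\dim T_J^{\,i}\leq1+12i(J+1)Km$.

Consider the numbers $f_j=5^{-j}(\dim T_j^{5^j}-1)$. We have $f_0=m-1$ and $f_J\leq24(J+1)Kf_0$. So $f_{j+1}\leq(1+\varepsilon/5)f_j$ for some $j<J$. Put
\[G_0=T_j^{5^j},\qquad G=T_{j+1}^{5^j},\qquad\ell=\dim G.\]
Then $G_0+\sigma G_0\subseteq G$ and
\[5(\ell-1)\leq\dim G^5-1\leq(5+\varepsilon)(\dim G_0-1).\]
Thus $\dim G_0\geq(1-\varepsilon)\ell$, and Proposition \ref{prop:curve} applies to $G$. Let $E,g,P,D,\widetilde G,x$ be as in that proposition.

\smallskip
\noindent\textbf{Step 2}: $\sigma$ extends to an automorphism of $E$.\\
Since $\deg P\geq n$, a nonzero function of degree less than $n$ has neither a zero nor a pole at $P$. We will use this repeatedly, together with $6\deg D<n$.

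Let $G_*\subseteq G$ be the image of $\widetilde G$ under $f\mapsto xf(P)$, and put $S=\{v\in G_*\colon\sigma v\in G_*\}$. Step 1 gives $\dim S=\ell-O(\varepsilon\ell)$. Let $\widetilde S\subseteq\widetilde G$ be the preimage of $S$.

Take a nonzero $f\in\cL(D)$. The spaces $\widetilde S^2$ and $f\widetilde S^2$ have dimension at least $2\dim S-1$, by Theorem \ref{thm:CD} applied to $S^2$. Both lie in $\cL(3D)$, whose dimension is at most $3\ell+O(\varepsilon\ell)$. So they meet, and $f$ is a quotient of two elements of $\widetilde S^2$. It follows that $f(P)\in L_\Omega$, and that $\sigma(f(P))$ is a quotient of two elements of $G_*^2$. Hence there is a unique function $\tau f$ of degree at most $2\deg D$ with
\begin{equation}\label{eq:tau}
(\tau f)(P)=\sigma(f(P)).
\end{equation}
Comparing values at $P$ shows that $\tau\colon\cL(D)\to E$ is $\sigma$-semilinear, with $\tau1=1$. Its image lies in $\cL(D_1)$, where $D_1$ is the pole divisor of a general element of the image, and $\deg D_1\leq2\deg D$. So $\tau$ transforms a quadratic relation among elements of $\cL(D)$ into an element of $\cL(2D_1)$ vanishing at $P$, that is, into zero.

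By Mumford's theorem, $\tau$ extends to a ring homomorphism from $\Lambda=\bigcup_j\cL(jD)$ to $E$, and \eqref{eq:tau} holds on $\Lambda$. The ring $\Lambda$ is a Dedekind domain with fraction field $E$, and the local ring of $P$ is one of its localizations. In particular the residue field of $P$ is $L_\Omega$. The image of $\tau$ contains nonconstant functions, so $\tau$ is injective and extends to an embedding $E\to E$.

A general quotient $f$ of two elements of $\widetilde S$ has degree at least $\dim S-1$. Comparing values at $P$, we see that $\tau f$ is a quotient of two elements of $\widetilde G$. Therefore
\[[E:\tau E]=\frac{\deg\tau f}{\deg f}\leq\frac{\deg D}{\dim S-1}<2.\]
So $\tau$ is an automorphism. It preserves degrees, and it fixes $P$ by \eqref{eq:tau}. For $f\in\cL(D)$ the functions $\tau^ef$ and $f$ have the same value at $P$. Hence $\tau^e$ is the identity.

\smallskip
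\noindent\textbf{Step 3}: an invariant function of small degree.\\
The divisors $P$ and $D+\tau D+\dots+\tau^{e-1}D$ are $\tau$-invariant, and their degrees $n$ and $e\deg D$ are coprime. So there is a $\tau$-invariant divisor of degree $g+1$. Its Riemann--Roch space has dimension at least $2$ and, by Galois descent, a basis fixed by $\tau$. The quotient $f$ of two basis elements is nonconstant, is fixed by $\tau$, and has degree at most $g+1$.

Put $\gamma=f(P)$. Then $\gamma\in L_F$ by \eqref{eq:tau}, and $\gamma\notin F$ because $\deg f<n$. The spaces $\widetilde G$ and $f\widetilde G$ lie in a Riemann--Roch space of dimension at most $\deg D+g+2<2\dim\widetilde G$. So $\gamma=v/w$ for some nonzero $v,w\in G$. By \eqref{eq:X},
\[\dim(vX\cap wX)\geq2\dim X-\dim XG\geq\tfrac12\dim X\geq2.\]
Hence $\dim(V_\Omega\cap\gamma V_\Omega)\geq2$, and this dimension is the same over $F$.
\end{proof}

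\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For primes $n\geq5$ every Sidon space has dimension at most $(n-1)/2$, by \cite[Theorem 18]{BSZ}. So finitely many $n$ can be absorbed by decreasing $\delta$, and we may assume that $n$ is large in terms of $\delta$. Put
\[k=\left\lceil\left(\tfrac12-\delta\right)n\right\rceil,\qquad m=n-2k+2,\]
so that $2\delta n\leq m\leq2\delta n+2$. Subspaces of Sidon spaces are Sidon spaces. By Lemma \ref{lem:LW}(i), it is therefore enough to show that there is no strong Sidon space $V$ of dimension $k$, if $\delta$ is small enough. Suppose that there is one, and take $F,\Omega,e,a,b,c,d,\xi$ from Proposition \ref{prop:sing}. The implied constants below are absolute, and in particular independent of $\delta$.

Put $\alpha=c/a$ and $\beta=d/a$, so that $b=\alpha\beta a$. Let $h=\dim(V\cap\alpha^{-1}V)$. Since $a\in V\cap\alpha^{-1}V$ and $2k<n$, Lemma \ref{lem:tangent}(iii) gives $\td(\alpha)\leq2(k-h)+1$. On the other hand,
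\[2k-2m-2\leq\td(a,c)\leq\td(\alpha)+h.\]
Hence $h\leq2m+3$ and $\td(\alpha)\geq n-O(m)$. So Theorem \ref{thm:rigid} applies to $V_1=V$, $V_2=V^\perp$, $a_1=a$ and $a_2=\xi a$.

According to which alternative holds, put $(\eta,V')=(\beta,V)$ or $(\eta,V')=(\xi,V^\perp)$. For $\theta\in L_\Omega$ let $r(\theta)$ be the rank of the map $V\to L_\Omega/V'$, $v\mapsto\theta v$. Then
\[\eta a\in V'\qquad\text{and}\qquad1\leq r(\eta)=O(m).\]
The lower bound holds for $\xi$ by Proposition \ref{prop:sing}(ii). It holds for $\beta$ because $\beta\notin\Omega$ generates $L_\Omega$, so that $\beta V\neq V$.

The maps $V\to L_\Omega/V'$ above depend linearly on $\theta$, and this dependence is defined over $F$. After multiplying $\eta$ by a suitable element of $\Omega$, we may therefore assume that $r(\mathrm{Tr}_{\Omega/F}\,\eta)\geq1$. Consider the partial sums
\[\eta_j=\eta+\sigma\eta+\dots+\sigma^{j-1}\eta\qquad(1\leq j\leq e).\]
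Since $a\in V_F$, each of them satisfies $\eta_ja\in V'$. Moreover $r(\eta_{j+1})\leq r(\eta_j)+r(\eta)$. If $\eta_j\neq0$, Lemma \ref{lem:tangent}(ii) provides subspaces $T,A,B$ with $A\subseteq V$, $TA\subseteq B$ and
\begin{equation}\label{eq:final}
\dim T\geq r(\eta_j)+1,\qquad\dim A=k-r(\eta_j),\qquad\dim B\leq n-k+r(\eta_j).
\end{equation}

\smallskip
\noindent\textbf{Case 1}: $r(\eta_e)\leq m$.\\
Here $\eta_e\in L_F$ and $r(\eta_e)\geq1$. So the spaces in \eqref{eq:final} for $j=e$ are defined over $F$, and $T$ contains two independent elements $\theta_1,\theta_2\in L_F$. Then
\[\dim(\theta_1A\cap\theta_2A)\geq2(k-m)-(n-k+m)\geq2\]
for small $\delta$. So $\gamma=\theta_1/\theta_2$ contradicts Lemma \ref{lem:LW}(ii).

\smallskip
\noindent\textbf{Case 2}: $r(\eta_e)>m$.\\
Let $j$ be the least index with $r(\eta_j)>m$, so that $r(\eta_j)=O(m)$. Replace the space $T$ in \eqref{eq:final} by an $m$-dimensional subspace, and divide it by one of its nonzero elements. Then $T$ and $A$ satisfy the hypotheses of Proposition \ref{prop:descent} for an absolute constant $K$, provided that $3\delta\leq c_K$ and $n$ is large. Its conclusion again contradicts Lemma \ref{lem:LW}(ii).
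\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Taking orthogonal complements preserves distances and sends cyclic codes to cyclic codes, so we may assume that $k<n/2$. By Theorem \ref{thm:main}, a codeword $V$ is not a Sidon space. By Theorem \ref{thm:RRT}, there is $\gamma\in\fqn\setminus\fq$ with $\dim(V\cap\gamma V)\geq2$. Since $n$ is prime, $\gamma V\neq V$, and these two codewords are at distance at most $2k-4$.
\end{proof}

\section{Conclusions and open problems}

Let $s_q(n)$ be the largest dimension of a Sidon space of $\fqn$. For $n\geq6$ and $q\geq q_0(n)$, the constructions of \cite{RRT} and Theorem \ref{thm:main} give
\[s_q(n)=\frac n2\quad\text{for $n$ even},\qquad\left\lfloor\frac{n-2}4\right\rfloor\leq s_q(n)\leq\left(\frac12-\delta\right)n\quad\text{for $n$ prime}.\]
So the arithmetic of $n$ already affects the leading term of $s_q(n)$. The following questions remain open.

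\begin{itemize}
\item The constant $\delta$ given by the proof is very small, and we have not computed it. Modulo its symmetries, the variety $Z$ has expected dimension $4k-7-n$. This suggests, but does not prove, that $s_q(n)=n/4+O(1)$ for prime $n$ and large $q$.
\item Does a linear gap hold for all odd $n$? For composite $n$ the argument of Section \ref{sec:sing} no longer produces a point over a field $\Omega$ for which $L_\Omega$ is a field, and zero divisors would have to be controlled.
\item The size of $q$ is used only in Lemma \ref{lem:LW}(i), and the resulting $q_0(n)$ is very large. Is $s_q(n)/n$ bounded away from $1/2$ along the primes when $q$ is fixed?
\end{itemize}

\end{document}
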